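\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imaginary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Symplectic forms on circle patterns]{Symplectic forms on the space of circle patterns via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Delaunay circle pattern on a closed surface determines both a complex projective structure and a hyperbolic metric with cusps. Lam proved that the two resulting pullbacks, of Goldman's form and of the Weil--Petersson form, agree up to a factor of two. We give a short proof of this theorem. Stokes' theorem, applied on each triangle, writes Goldman's form as a sum with one term per edge, and a comparison of eigenvalues identifies this sum with Penner's formula for the Weil--Petersson form.
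\end{abstract}

\maketitle

\section{Introduction}

Patterns of circles provide a discrete model of conformal geometry, an idea which goes back to Thurston's approximation of the Riemann map by circle packings \cite{RS}. Since M\"obius transformations preserve circles and their intersection angles, the model makes sense on any surface with a complex projective structure, and cross ratios are its natural coordinates.

Let $(V,E,F)$ be a triangulation of a closed oriented surface $S_g$ of genus $g>1$. Loops and multiple edges are allowed, and all local formulas are to be read on the universal cover. The vertices of a face are listed counterclockwise. An oriented edge $ij$ has the face $ijk$ on its left and the face $jil$ on its right. If these four vertices are placed at points $z_i,z_j,z_k,z_l$ of $\C P^1$, the cross ratio of the edge is
\begin{equation}\label{eq:cr}
X_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}=X_{ji}.
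\end{equation}
Its argument is the angle between the circumcircles of the two faces.

\begin{definition}
A function $X:E\to\C$ is a cross ratio system if at each vertex $i$, with neighbours $1,\dots,r$ in clockwise order,
\begin{equation}\label{eq:system}
X_{i1}\cdots X_{ir}=1,\qquad \sum_{j=1}^r X_{i1}\cdots X_{ij}=0.
\end{equation}
A function $\Theta:E\to[0,\pi)$ is a Delaunay angle structure if its sum is $2\pi$ around each vertex and exceeds $2\pi$ along every other simple contractible cycle of the dual graph. The set of cross ratio systems with $\arg X=\Theta$ is denoted by $P(\Theta)$.
\end{definition}

A pattern $X\in P(\Theta)$ has an underlying marked complex projective structure $f(X)$. Moreover, the numbers $\log|X_{ij}|$ are the shear coordinates of a complete hyperbolic metric on $S_{g,n}:=S_g-V$ with $n=|V|$ cusps. This gives two maps
\[
P(S_g)\xleftarrow{\ f\ }P(\Theta)\longrightarrow\Teich(S_{g,n}).
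\]
The space $P(S_g)$ of projective structures carries Goldman's complex symplectic form $\Omega_G$, while the Teichm\"uller space $\Teich(S_{g,n})$ carries the Weil--Petersson form $\omega_P$.

The two forms are compared on the space $W_X^{\C}$ of solutions of the linearization of \eqref{eq:system}. Its real elements form the space $W_X^{\R}$ of infinitesimal deformations that keep $\Theta$ fixed. If $\rho$ is the holonomy representation of $X$, the change of holonomy is a linear map
\[
\hol:W_X^{\C}\to H^1_{\Ad\rho}(\pi_1(S_g),sl(2,\C))\cong T_{f(X)}P(S_g).
\]
We write $\omega_G:=\hol^*\Omega_G$, and $\omega_P^{\C}$ for the complex bilinear extension of $\omega_P$. The definitions are given in Sections \ref{sec:lin}--\ref{sec:gold}, with the normalizations of \cite{Lam}. Our purpose is to give a short proof of the following result.

\begin{theorem}[{Lam \cite[Theorem 1.3]{Lam}}]\label{thm:main}
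For every $X\in P(\Theta)$ we have
\[
\omega_G=\tfrac12\,\omega_P^{\C}\qquad\text{on }W_X^{\C}.
\]
Consequently $\hol(W_X^{\R})$ is isotropic for $\Im\Omega_G$, and its real dimension is at most $6g-6=\frac12\dim_{\R}T_{f(X)}P(S_g)$.
\end{theorem}

The theorem is motivated by the conjecture of Kojima, Mizushima and Tan \cite{KMT}, in its version for circle patterns, that passing to the underlying conformal structure is a homeomorphism from $P(\Theta)$ to $\Teich(S_g)$. It yields a criterion for smoothness.

\begin{corollary}[{\cite[Corollary 1.4]{Lam}}]\label{cor:smooth}
Suppose $\hol$ is injective on $W_X^{\R}$. Then $\dim_{\R}W_X^{\R}=6g-6$, and a neighbourhood of $X$ in $P(\Theta)$ is a real analytic manifold of this dimension, which $f$ embeds as a Lagrangian submanifold for $\Im\Omega_G$.
\end{corollary}

The proof of the theorem runs as follows. A deformation $x\in W_X^{\C}$ moves each face by an infinitesimal M\"obius transformation, which jumps across the edge $ij$ by $x_{ij}L_{ij}$ for a matrix $L_{ij}$ fixing $z_i$ and $z_j$. We smooth this piecewise constant function to a function $u$ and put $a_{ij}=\tr((u_j-u_i)L_{ij})$. For any second deformation $\tilde x$ we then have
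\[
\omega_G(x,\tilde x)=\sum_{ij\in E}a_{ij}\tilde x_{ij}=\tfrac12\,\omega_P^{\C}(x,\tilde x).
\]
The first equality is Stokes' theorem (Proposition \ref{prop:stokes}). The second holds because $a$ is a lift of $x$ to Penner's coordinates (Proposition \ref{prop:lift}).

\subsection{Related work}

The proof in \cite{Lam} passes through a third bilinear form, a cup product on the dual cell decomposition, for which the dual polygons have to be triangulated. That form is matched with $\omega_P^{\C}$ by collecting coefficients from the four dual faces near an edge. It is matched with $\omega_G$ by reducing both forms to sums of periods over the sides of a fundamental $4g$-gon. Our argument needs no third form, no subdivision and no fundamental polygon. The saving comes from evaluating one deformation along the edges and the other across them, and from reading off the lift $a$ from the first deformation instead of taking an arbitrary lift. The setting of Sections \ref{sec:lin}--\ref{sec:gold}, including the matrices $L_{ij}$ and the construction of $\hol$, is that of \cite{Lam,LP}. We reprove what we use of it.

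The ingredients have precedents. Computing a wedge product by pairing primal with dual edges is the classical form of Poincar\'e duality, familiar from discrete Riemann surfaces \cite{Mercat}. The formula $\sum a_{ij}\tilde x_{ij}$ is an instance of the duality between lengths and twists or shears, for which see Goldman \cite{Goldman86} and Wolpert \cite{Wolpert}. Fillastre and Seppi \cite{FS} compute Goldman's form by Stokes' theorem for balanced geodesic graphs on hyperbolic surfaces. Expressions for Goldman's form in shear coordinates were obtained in other settings by S\"ozen and Bonahon \cite{SB} and by Bertola and Korotkin \cite{BK}.

For circle patterns, the closest computation we know is that of Li and Xiang \cite[Lemma 3.3]{LX}, in a preprint proposing a proof of the Kojima--Mizushima--Tan conjecture for packings. They show that Penner's form vanishes on deformations that fix the conformal structure. To do so they integrate a holomorphic $1$-form around triangles and strips, pairing a jump across each edge with the variation of its complex length. They refer to \cite{Lam} for the relation with Goldman's form.

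Finally, the hypothesis of Corollary \ref{cor:smooth} was established by Bonsante and Wolf \cite{BW} for packings and by Schlenker \cite{Schlenker} for Delaunay patterns. Schlenker uses an adjointness between variations of edge lengths and of dihedral angles, and he proves a Lagrangian property for the cotangent symplectic form by means of a renormalized volume. We do not use these results.

\section{The linearized cross-ratio equations}\label{sec:lin}

Let $(\hat V,\hat E,\hat F)$ be the lifted triangulation of the universal cover $\hat S$. Functions on $E$ are regarded as functions on $\hat E$ invariant under deck transformations.

Given a cross ratio system $X$, place the vertices of one face at three distinct points of $\C P^1$ and use \eqref{eq:cr} to lay out adjacent faces one after another. Around a vertex $i$, in a coordinate with $z_i=\infty$, Equation \eqref{eq:cr} reads $X_{ij}=(z_{j+1}-z_j)/(z_j-z_{j-1})$. The successive neighbours $z_0,z_1,\dots,z_{r+1}$ therefore satisfy
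\begin{equation}\label{eq:link}
z_{j+1}-z_j=X_{i1}\cdots X_{ij}\,(z_1-z_0),
\end{equation}
and \eqref{eq:system} says that the layout closes up: $z_r=z_0$ and $z_{r+1}=z_1$. As $\hat S$ is simply connected, we obtain the \emph{developing map} $z:\hat V\to\C P^1$, with $z_i\neq z_j$ on every edge. It is unique up to a M\"obius transformation, so $z_{\gamma i}=\rho_\gamma(z_i)$ for a representation $\rho:\pi_1(S_g)\to PSL(2,\C)$, the \emph{holonomy} of $X$.

Differentiating \eqref{eq:system} in the variables $\log X_{ij}$ leads to the following spaces.

\begin{definition}
The space $W_X^{\C}$ consists of all $x:E\to\C$ such that at each vertex $i$
\begin{equation}\label{eq:lin}
\sum_{j=1}^r x_{ij}=0,\qquad \sum_{j=1}^r(x_{i1}+\dots+x_{ij})\,X_{i1}\cdots X_{ij}=0.
\end{equation}
We put $W_X^{\R}:=W_X^{\C}\cap\R^E$.
\end{definition}

We view points of $\C P^1$ as lines in $\C^2$. For an oriented edge $ij$ of $\hat S$, let $L_{ij}\in sl(2,\C)$ be the matrix with
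\[
\text{eigenvalue }-\tfrac12\text{ on the line }z_i,\qquad\text{eigenvalue }+\tfrac12\text{ on the line }z_j.
\]
Then $L_{ji}=-L_{ij}$, and a M\"obius change of coordinate conjugates all these matrices. In particular $L_{\gamma i\,\gamma j}=\Ad\rho_\gamma(L_{ij})$. Explicitly, for finite $z_i,z_j$ and for $z_i=\infty$ respectively,
\[
L_{ij}=\frac{1}{z_j-z_i}\begin{pmatrix}\frac{z_i+z_j}{2}&-z_iz_j\\[2pt] 1&-\frac{z_i+z_j}{2}\end{pmatrix}
\qquad\text{and}\qquad
L_{ij}=\begin{pmatrix}-\frac12&z_j\\[2pt] 0&\frac12\end{pmatrix}.
\]

\begin{lemma}\label{lem:closed}
If $x\in W_X^{\C}$, then $\sum_j x_{ij}L_{ij}=0$ at every vertex $i\in\hat V$.
\end{lemma}

\begin{proof}
Take $z_i=\infty$. The diagonal entries vanish by the first equation in \eqref{eq:lin}. Multiplying the second equation by $z_1-z_0$ and using \eqref{eq:link}, we get
\[
0=\sum_{j=1}^r(x_{i1}+\dots+x_{ij})(z_{j+1}-z_j)=\sum_{j=1}^r x_{ij}(z_{r+1}-z_j)=-\sum_{j=1}^r x_{ij}z_j,
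\]
so the upper right entry vanishes too.
\end{proof}

\section{The Weil--Petersson form on $\Teich(S_{g,n})$}\label{sec:wp}

We use Penner's description of $\omega_P$ \cite{Penner}. A choice of horocycles at the cusps assigns a $\lambda$-length to every edge. A variation $a$ of the logarithmic $\lambda$-lengths changes the shear coordinates by
\[
h(a)_{ij}:=a_{ki}-a_{il}+a_{lj}-a_{jk}.
\]
We let $h$ act on $\C^E$. For $x=h(a)$ and $\tilde x=h(\tilde a)$, the form $\omega_P^{\C}$ is defined by
\[
\omega_P^{\C}(x,\tilde x):=-2\sum_{ijk\in F}\big(a_{ij}(\tilde a_{jk}-\tilde a_{ki})+a_{jk}(\tilde a_{ki}-\tilde a_{ij})+a_{ki}(\tilde a_{ij}-\tilde a_{jk})\big).
\]
For real $a,\tilde a$ this is Penner's formula for $\omega_P$. The faces $ijk$ and $jil$ contribute $2(\tilde a_{ki}-\tilde a_{jk})$ and $2(\tilde a_{lj}-\tilde a_{il})$ to the coefficient of $a_{ij}$. Hence
\begin{equation}\label{eq:penner}
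\tfrac12\,\omega_P^{\C}(x,\tilde x)=\sum_{ij\in E}a_{ij}\tilde x_{ij}\qquad\text{whenever }h(a)=x.
\end{equation}
This shows that the definition does not depend on the lift $\tilde a$ and, by skew-symmetry, that it does not depend on $a$ either. Thus $\omega_P^{\C}$ is well defined on the image of $h$. Proposition \ref{prop:lift} will show in particular that this image contains $W_X^{\C}$.

\section{Goldman's form on $P(S_g)$}\label{sec:gold}

The tangent space of $P(S_g)$ at a structure with holonomy $\rho$ is identified with $H^1_{\Ad\rho}(\pi_1(S_g),sl(2,\C))$ and has complex dimension $6g-6$ \cite{Dumas,Goldman84}. Its elements are the cocycles $\tau:\pi_1(S_g)\to sl(2,\C)$, satisfying $\tau_{\gamma\delta}=\tau_\gamma+\Ad\rho_\gamma(\tau_\delta)$, modulo the coboundaries $\gamma\mapsto c-\Ad\rho_\gamma(c)$.

Call a smooth function $u:\hat S\to sl(2,\C)$ \emph{$\tau$-equivariant} if
\[
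u\circ\gamma=\Ad\rho_\gamma(u)+\tau_\gamma\qquad\text{for all }\gamma\in\pi_1(S_g).
\]
Then $du$ is a closed $1$-form on $S_g$ with values in the flat bundle associated with $\Ad\rho$, and it represents $[\tau]$ in de Rham cohomology. Goldman's form is by definition
\begin{equation}\label{eq:goldman}
\Omega_G([\tau],[\tilde\tau])=\iint_{S_g}\tr(du\wedge d\tilde u),
\end{equation}
where $u$ is any $\tau$-equivariant function and $\tilde u$ is any $\tilde\tau$-equivariant function. It is complex bilinear, skew-symmetric and non-degenerate \cite{Goldman84}.

\subsection{The change of holonomy}

Let $x\in W_X^{\C}$. By Lemma \ref{lem:closed} and the simple connectivity of $\hat S$, there is a function $m:\hat F\to sl(2,\C)$, unique up to an additive constant, with
\begin{equation}\label{eq:jump}
m_{ijk}-m_{jil}=x_{ij}L_{ij}.
\end{equation}
For each $\gamma\in\pi_1(S_g)$, the functions $\phi\mapsto m_{\gamma\phi}$ and $\phi\mapsto\Ad\rho_\gamma(m_\phi)$ on $\hat F$ have the same jump across every edge. They therefore differ by a constant $\tau_\gamma$:
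\begin{equation}\label{eq:tau}
m_{\gamma\phi}=\Ad\rho_\gamma(m_\phi)+\tau_\gamma\qquad\text{for all }\phi\in\hat F.
\end{equation}
Applying \eqref{eq:tau} twice shows that $\tau$ is a cocycle, and adding a constant to $m$ changes $\tau$ by a coboundary.

\begin{definition}
We set $\hol(x):=[\tau]$ and $\omega_G(x,\tilde x):=\Omega_G(\hol(x),\hol(\tilde x))$.
\end{definition}

To see that this is the change of holonomy, suppose $x$ is the logarithmic derivative of a family of cross ratio systems. Let $m_\phi$ be the infinitesimal M\"obius transformation that gives the velocities of the three developed vertices of $\phi$. In a coordinate with $z_i=0$ and $z_j=\infty$ we have $X_{ij}=-z_k/z_l$, and $L_{ij}$ acts as the vector field $z\,\partial_z$. So this $m$ satisfies \eqref{eq:jump}, and differentiating $z_{\gamma i}=\rho_\gamma(z_i)$ gives \eqref{eq:tau} with $\tau=\dot\rho\rho^{-1}$.

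\section{The two pullbacks agree on $P(\Theta)$}\label{sec:proof}

Fix $x\in W_X^{\C}$, with $m$ and $\tau$ as above. Choose a smooth, locally finite partition of unity $(\chi_\phi)_{\phi\in\hat F}$ on $\hat S$ such that $\chi_{\gamma\phi}\circ\gamma=\chi_\phi$ and $\chi_\phi$ vanishes at all vertices not belonging to $\phi$. (For one lift of each face, take a compactly supported bump function that is positive on the closed face and zero at all other vertices. Translate these functions by the deck group and divide by their sum.) Put
\[
u:=\sum_{\phi\in\hat F}\chi_\phi\,m_\phi,\qquad a_{ij}:=\tr\big((u_j-u_i)L_{ij}\big),
\]
where $u_i$ is the value of $u$ at the vertex $i$. By \eqref{eq:tau}, the function $u$ is $\tau$-equivariant. Both $u_j-u_i$ and $L_{ij}$ change sign when the edge is reversed, and both are conjugated by $\rho_\gamma$ when the edge is moved by $\gamma$. Hence $a$ is a function on $E$.

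\begin{proposition}\label{prop:stokes}
For every $\tilde x\in W_X^{\C}$ we have $\omega_G(x,\tilde x)=\sum_{ij\in E}a_{ij}\tilde x_{ij}$.
\end{proposition}

\begin{proof}
Let $\tilde m,\tilde\tau,\tilde u$ be associated with $\tilde x$ in the same way. On each face $\phi\in\hat F$, the integrand of \eqref{eq:goldman} has the primitive
\[
\eta_\phi:=\tr\big((\tilde m_\phi-\tilde u)\,du\big),\qquad d\eta_\phi=-\tr(d\tilde u\wedge du)=\tr(du\wedge d\tilde u).
\]
We have $\gamma^*\eta_{\gamma\phi}=\eta_\phi$, because $\tilde\tau_\gamma$ cancels in the difference $\tilde m-\tilde u$. So these primitives are well defined on the faces of $S_g$. Apply Stokes' theorem on each face. An edge $ij$ is traversed from $i$ to $j$ by the boundary of its left face, and backwards by that of its right face. Using \eqref{eq:jump} for $\tilde x$, we obtain
\begin{align*}
\omega_G(x,\tilde x)&=\sum_{ij\in E}\int_i^j(\eta_{ijk}-\eta_{jil})\\
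&=\sum_{ij\in E}\tr\big((\tilde m_{ijk}-\tilde m_{jil})(u_j-u_i)\big)=\sum_{ij\in E}a_{ij}\tilde x_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:lift}
We have $h(a)=x$.
\end{proposition}

\begin{proof}
If $B\in sl(2,\C)$ preserves the line $z_i$, let $\mu_i(B)$ be its eigenvalue on that line. It depends linearly on $B$. For any neighbour $j$ of $i$, computing in a basis of $\C^2$ taken from the lines $z_i$ and $z_j$ gives
\[
\tr(BL_{ji})=\tr\left(\begin{pmatrix}\mu_i(B)&*\\0&-\mu_i(B)\end{pmatrix}\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix}\right)=\mu_i(B).
\]

By \eqref{eq:jump}, the values of $m$ on the faces around $i$ differ by matrices preserving $z_i$. Since $u_i$ is a weighted average of these values, $u_i-m_\phi$ preserves $z_i$ for every face $\phi$ at $i$. Hence, for any face $\phi$ and any side $ij$ of $\phi$,
\begin{align*}
a_{ij}&=\tr\big((u_i-m_\phi)L_{ji}\big)+\tr\big((u_j-m_\phi)L_{ij}\big)\\
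&=\mu_i(u_i-m_\phi)+\mu_j(u_j-m_\phi).
\end{align*}
Apply this formula to the sides $ki,jk$ of the face $ijk$ and to the sides $lj,il$ of the face $jil$. The terms at $k$ and at $l$ cancel in the differences
\begin{align*}
a_{ki}-a_{jk}&=\mu_i(u_i-m_{ijk})-\mu_j(u_j-m_{ijk}),\\
a_{lj}-a_{il}&=\mu_j(u_j-m_{jil})-\mu_i(u_i-m_{jil}).
\end{align*}
Adding the two lines and using \eqref{eq:jump}, we get
\[
h(a)_{ij}=\mu_j(x_{ij}L_{ij})-\mu_i(x_{ij}L_{ij})=\tfrac12x_{ij}+\tfrac12x_{ij}=x_{ij}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:stokes}, Proposition \ref{prop:lift} and Equation \eqref{eq:penner} give, for all $x,\tilde x\in W_X^{\C}$,
\[
\omega_G(x,\tilde x)=\sum_{ij\in E}a_{ij}\tilde x_{ij}=\tfrac12\,\omega_P^{\C}(x,\tilde x).
\]
If $x$ and $\tilde x$ are real, then also $h(\Re a)=x$, so this number is real by \eqref{eq:penner}. Thus $\Im\Omega_G$ vanishes on $\hol(W_X^{\R})$. The imaginary part of a non-degenerate complex bilinear form is non-degenerate, so $\Im\Omega_G$ is a symplectic form on a real vector space of dimension $12g-12$. Its isotropic subspaces have dimension at most $6g-6$.
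\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
In the variables $\log|X_{ij}|$, the set $P(\Theta)$ is defined by three real analytic equations per vertex, since the argument of the product in \eqref{eq:system} is fixed by $\Theta$. The Jacobian of these equations has kernel $W_X^{\R}$, so $\dim_{\R}W_X^{\R}\geq|E|-3|V|=6g-6$. If $\hol$ is injective on $W_X^{\R}$, Theorem \ref{thm:main} forces equality. The Jacobian is then surjective, and the implicit function theorem makes $P(\Theta)$ a real analytic manifold of dimension $6g-6$ near $X$. The differential of $f$ is $\hol$, so $f$ embeds a neighbourhood of $X$. The image is isotropic of half the dimension, that is, Lagrangian.
\end{proof}

\begin{remark}
The function $a$ has a geometric meaning. If $v_i\in\C^2$ spans the line $z_i$, a computation in the basis $v_i,v_j$ gives
\[
a_{ij}=\frac{d}{dt}\Big|_{t=0}\log\det\big(e^{tu_i}v_i,\;e^{tu_j}v_j\big).
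\]
So $a_{ij}$ is the logarithmic variation of the complex $\lambda$-length $\det(v_i,v_j)$; compare \cite{Penner} and \cite[Equation (3.3)]{LX}. These determinants need not descend to $S_g$, but their logarithmic variations do. Note also that the proof of $\omega_G=\frac12\omega_P^{\C}$ does not use the Delaunay condition, and applies to every cross ratio system.
\end{remark}

\end{document}
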